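\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\title[Plurigenera and holomorphic tensors]{Uniform bounds for plurigenera and holomorphic tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a uniform version of the Campana--Peternell inequality for sheaves of any rank. In particular, on a non-uniruled smooth projective variety one plurigenus, of degree depending only on the dimension, bounds the number of holomorphic forms, and two such plurigenera determine the Kodaira dimension.
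\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$, except where we reduce modulo a prime. Let $X$ be a smooth projective variety of dimension $n\ge 1$ and put $P_l(X)=h^0(lK_X)$. The Kodaira dimension $\kappa(X)$ is the order of growth of these numbers. Birational classification rests on the expectation that the plurigenera control whatever is dominated by $K_X$. For surfaces this takes a very precise form: by Castelnuovo and Enriques, the single number $P_{12}$ decides whether $\kappa$ is negative, zero or positive. In higher dimension the expectation was expressed by two conjectures.

\begin{conj}[Iitaka]\label{c-iitaka}
If $X\to Z$ is a surjective morphism of smooth projective varieties with connected general fibre $F$, then $\kappa(X)\ge\kappa(F)+\kappa(Z)$.
\end{conj}

\begin{conj}[Campana--Peternell]\label{c-cp}
If $A$ is an effective $\Q$-divisor on $X$ and $K_X-A$ is pseudo-effective, then $\kappa(X)\ge\kappa(A)$.
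\end{conj}

Campana and Peternell \cite{CPe} treated the case $K_X\equiv A$, and Birkar \cite{B09} used that case to prove Conjecture \ref{c-iitaka} for $n\le 6$. Both conjectures were settled in 2026: see \cite{O-iitaka,FX} for the first and \cite{O-cp} for the second. So was the existence of good minimal models \cite{O-ab,HJL}. Moreover, after earlier work of Fujino--Mori \cite{FM} and Birkar--Zhang \cite{BZ}, it was shown in \cite{O-eff,HLS} that the Iitaka fibration is defined by $|aK_X|$ for some $a$ depending only on $n$.

The two conjectures compare only orders of growth. They do not bound a given space of sections by a given plurigenus, and the purpose of this paper is to supply such bounds. For a rational number $k\ge 0$, we say that a torsion-free coherent sheaf $\cF$ is \emph{dominated by $kK_X$} if
$$
\rk(\cG)\,kK_X-c_1(\cG)
$$
is pseudo-effective for every coherent subsheaf $\cG\subseteq\cF$. For $\cF=\cO_X(A)$ this says that $kK_X-A$ is pseudo-effective.

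\begin{thm}\label{t-main}
For each $n$ there is a positive integer $m$ with the following property. Let $X$ be a smooth projective variety of dimension $n$ with $K_X$ pseudo-effective, let $k\ge 0$ be rational, and let $l\ge k+m$ be a multiple of $m$.
\begin{enumerate}
\item If $\cF$ is dominated by $kK_X$, then $h^0(\cF)\le \rk(\cF)\,P_l(X)$.
\item If $A$ is an effective integral divisor and $kK_X-A$ is pseudo-effective, then $|lK_X-A|\neq\emptyset$.
\end{enumerate}
\end{thm}

The loss in degree is thus additive, and independent of $k$, of the rank and of the volume. The theorem comes from two explicit estimates. Write $\kappa=\kappa(X)\ge 0$, and let
$$
v=\lim \frac{\kappa!\,P_l(X)}{l^\kappa}
$$
be the Iitaka volume, the limit being taken over sufficiently divisible $l$. Let $a$ be any positive integer such that $|aK_X|$ is nonempty and its image has dimension $\kappa$.

\begin{thm}\label{t-upper}
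If $\cF$ is dominated by $kK_X$, then
$$
h^0(\cF)\le \rk(\cF)\,\frac{v}{\kappa!}\,(k+\kappa a)^\kappa .
$$
\end{thm}

\begin{thm}\label{t-lower}
Let $A\ge 0$ be an integral divisor and $k\ge 0$ a rational number with $kK_X-A$ pseudo-effective. If $l>k+1+\kappa a$ is a multiple of $a$, then
$$
h^0(lK_X-A)\ge \frac{v}{\kappa!}\,(l-k-1-\kappa a)^\kappa .
$$
\end{thm}

When $\kappa=0$ the powers are read as $1$. The leading terms are optimal, as one sees by taking $\cF=\cO_X(kK_X)^{\oplus r}$ in the first estimate and $A=0$, $k=0$ in the second. The effectivity of $A$ is needed: consider a numerically trivial, nontrivial line bundle on an abelian variety.

\begin{cor}\label{c-forms}
One can choose $m$ in Theorem \ref{t-main} so that, under its assumptions on $X$ and for integral $k$,
$$
h^0(\Omega_X^i)\le\binom ni P_m(X)
\qquad\text{and}\qquad
h^0\big((\Omega_X^1)^{\otimes k}\big)\le n^kP_l(X).
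$$
\end{cor}

For $\kappa=0$ the first inequality is a bound conjectured by Ueno, which was known to follow from abundance. The corollary extends it to every nonnegative Kodaira dimension. We also obtain an analogue of the theorem on $P_{12}$.

\begin{cor}\label{c-two}
One can choose $m$ so that, in addition, the following holds for every smooth projective variety $X$ of dimension $n$. If $P_m=0$, then $\kappa(X)=-\infty$. Otherwise $\kappa=\kappa(X)$ is the integer nearest to $\log_2(P_{2m}/P_m)$, and
$$
\frac56\le \frac{\kappa!\,P_m}{v\,m^\kappa}\le\frac65 .
$$
\end{cor}

All five statements remain true with $K_X+\Delta$ and $\Omega^i_X(\log\Delta)$ in place of $K_X$ and $\Omega_X^i$, where $\Delta$ is a reduced simple normal crossing divisor. We prove them in this generality.

The closest earlier estimates are those of Koll\'ar--Matsusaka \cite{KM} for line bundles and of Le Potier--Simpson \cite{Si} and Langer \cite{La} for sheaves. They do not give uniform bounds here, since the natural polarization of the canonical model has no Cartier multiple of bounded degree. We use Frobenius to pass to an asymptotic range in which the index no longer matters. The use of duality for Frobenius to produce adjoint sections is a standard idea; see for instance \cite{MS}.

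Our results are quantitative refinements of the theorems quoted above. They depend on those theorems and give no new proof of them. They also leave untouched the harder questions of termination of arbitrary flips and of the two conjectures in positive characteristic.

\section{Preliminaries}

From now on $X$ is smooth and projective of dimension $n$, and $\Delta$ is a reduced simple normal crossing divisor, possibly zero. We assume that $J=K_X+\Delta$ is pseudo-effective. The numbers $P_l,\kappa,v,a$ are defined using $J$. The coefficient of a prime divisor $S$ in a divisor $G$ is written $G_S$.

\medskip
\emph{Minimal models.}
The two deep inputs are the following.

\begin{thm}[{\cite{O-ab}, \cite[Theorem 1.1]{HJL}}]\label{t-gmm}
There is a birational map $\phi\colon X\dashrightarrow X'$ to a normal projective variety such that $\phi^{-1}$ contracts no divisor and $J'=\phi_*J$ is $\Q$-Cartier and semiample. On a common resolution $\alpha\colon W\to X$, $\beta\colon W\to X'$, the divisor $R=\alpha^*J-\beta^*J'$ is effective and exceptional over $X'$.
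\end{thm}

\begin{thm}[{\cite{O-eff}, \cite[Theorem 1.1 and Corollary 1.2]{HLS}}]\label{t-eff}
There is a positive integer $a$, depending only on $n$, such that $|aJ|$ is nonempty and defines the Iitaka fibration of $J$.
\end{thm}

\emph{The base of the Iitaka fibration.}
Let $f\colon X'\to T$ be the contraction defined by $J'$, so that $\dim T=\kappa$. Fix a nonzero $s\in H^0(aJ)$ and put $\Sigma=\frac1a\divi(s)$. Then $\phi_*\Sigma=f^*D_T$ for an effective ample $\Q$-divisor $D_T$, and $v=D_T^\kappa$. Take a resolution $Y\to T$, let $D$ be the pullback of $D_T$, and choose $W$ so that $g\colon W\to Y$ is a morphism. We have
\begin{equation}\label{e-sigma}
\alpha^*\Sigma=g^*D+R,
\end{equation}
because the difference of the two sides is $\Q$-linearly trivial and exceptional over $X'$.

Define $\Delta_W$ by $K_W+\Delta_W=\beta^*J'$. For a prime divisor $P$ on $Y$, let $t_P$ be the log canonical threshold of $g^*P$ with respect to $(W,\Delta_W)$ over the generic point of $P$. Put $B=\sum(1-t_P)P$. For every sufficiently high $Y$ the following hold.

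\begin{itemize}
\item[(a)] If $\psi\in\C(X)^*$ and $\divi\psi+j\Sigma\ge 0$ for a rational $j$, then $\psi\in\C(Y)$ and $\divi\psi+jD\ge 0$ on $Y$.
\item[(b)] The divisor $H=\lfloor aD\rfloor$ defines a map with image of dimension $\kappa$.
\item[(c)] Every prime divisor of $X$, viewed on $W$, maps onto $Y$ or onto a prime divisor of $Y$.
\item[(d)] The divisor $M=D-K_Y-B$ is nef.
\end{itemize}

For (a), push forward to $X'$. There $\psi$ has no horizontal poles, so it comes from $T$, and the inequality descends to $T$ and pulls back to $Y$. Applying (a) to the ratios $s'/s$ with $s'\in H^0(aJ)$ gives (b). Property (c) follows from flattening \cite[Lemma 7.3]{V}. Property (d) is the nefness of the moduli part in the canonical bundle formula; see \cite[Theorem 0.2]{A} and, for $\Delta\ne0$, \cite[Theorem 3.6]{FG}.

Suppose that a prime divisor $S$ of $X$ maps onto $P$, and let $m_S=(g^*P)_S$. Since $(\Delta_W)_S=\Delta_S-R_S\ge -R_S$, the definition of $t_P$ gives
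\begin{equation}\label{e-lct}
m_St_P\le 1+R_S .
\end{equation}

\emph{Zariski decomposition.}
A pseudo-effective divisor $L$ on $W$ has a Nakayama decomposition $L=P_\sigma(L)+N_\sigma(L)$ \cite[Chapter III]{N}. The negative part is effective, homogeneous and subadditive, and $N_\sigma(L)\le L$ if $L\ge0$. The positive part is pseudo-effective and is nonnegative on very general curves of every prime divisor.

Let $h\colon W\to Z$ be a contraction onto a normal projective variety. A vertical divisor $E$ is \emph{very exceptional} if every prime divisor of $Z$ is the image of a prime divisor of $W$ not contained in the support of $E$.

\begin{lem}\label{l-neg}
Let $E\ge0$ be very exceptional over $Z$ and let $G$ be $\Q$-Cartier on $Z$. If $L=h^*G+E$ is pseudo-effective, then $E\le N_\sigma(L)$.
\end{lem}

\begin{proof}
Put $Q=N_\sigma(L)-E$. Its components with negative coefficient form a very exceptional divisor. Since $-Q\equiv P_\sigma(L)$ over $Z$, the divisor $-Q$ is nonnegative on very general contracted curves of each such component. These two conditions imply $Q\ge0$, by Shokurov's general negativity lemma \cite[Lemma 3.3]{B12}.
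\end{proof}

\emph{Tensors.}
Campana and P\u aun \cite[Theorem 1.3]{CPa} proved that, when $J$ is pseudo-effective, every torsion-free quotient of a tensor power of $\Omega^1_X(\log\Delta)$ has pseudo-effective determinant.

\begin{lem}\label{l-tensor}
The sheaf $\cF=\Omega_X^{i_1}(\log\Delta)\otimes\dots\otimes\Omega_X^{i_k}(\log\Delta)$ is dominated by $kJ$.
\end{lem}

\begin{proof}
The bundle $\cF^\vee(kJ)\cong\bigotimes_j\Omega_X^{n-i_j}(\log\Delta)$ is a quotient of a tensor power of $\Omega_X^1(\log\Delta)$. For $\cG\subseteq\cF$, the map $\cF^\vee(kJ)\to\cG^\vee(kJ)$ is generically surjective. Hence $\rk(\cG)kJ-c_1(\cG)$ is the sum of an effective class and the pseudo-effective determinant of the image.
\end{proof}

\section{Proofs}

We begin with two estimates that do not involve $X$. In the next three statements $Y$ is any smooth projective variety of dimension $d\ge1$, and $H$ is an integral divisor with sections $s_0,\dots,s_d$ such that the functions $u_i=s_i/s_0$ satisfy $du_1\wedge\dots\wedge du_d\ne0$. Over $\C$ such sections exist whenever the image of $|H|$ has dimension $d$.

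\begin{lem}\label{l-frob}
Suppose that the ground field is algebraically closed of characteristic $p>0$. Let $F$ be the Frobenius of $Y$ and $q=p^e$. For a vector bundle $\cE$ and an integral divisor $L$,
$$
q^d\,h^0(\cE)\le h^0\big(F^{e*}(\cE(dH))\big),
\qquad
h^0(K_Y+qL)\le q^d\,h^0(K_Y+L+dH).
$$
\end{lem}

\begin{proof}
The monomials $u_1^{i_1}\cdots u_d^{i_d}$ with $0\le i_j<q$ form a basis of the function field over its subfield of $q$-th powers. Multiplied by $s_0^{qd}$, they become sections of $qdH$, that is, of $(F^e_*\cO_Y)(dH)$. They define a map of vector bundles
$$
\cO_Y^{\oplus q^d}\longrightarrow (F^e_*\cO_Y)(dH)
$$
which is generically an isomorphism. Tensoring with $\cE$ and using the projection formula gives the first inequality.

By duality, $\mathcal Hom(F^e_*\cO_Y,\omega_Y)\cong F^e_*\omega_Y$. The transposed map is therefore an injection $F^e_*\omega_Y\to\omega_Y(dH)^{\oplus q^d}$. Tensoring with $\cO_Y(L)$ gives the second inequality.
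\end{proof}

We return to $\C$. To \emph{reduce modulo $p$} means to spread finitely many objects over a finitely generated subring of $\C$ and pass to a general geometric closed fibre. This preserves smoothness, connectedness, ampleness, intersection numbers, the condition on the $u_i$, and $h^0$ of finitely many given vector bundles.

\begin{prop}\label{p-lower}
Let $L$ be an integral divisor with $L\sim_\Q N+E$, where $N$ is a nef $\Q$-divisor and $E\ge0$. Then
$$
h^0(K_Y+L+dH)\ge N^d/d!\,.
$$
\end{prop}

\begin{proof}
We may assume that $N$ is big. By Kodaira's lemma, we can move an arbitrarily small effective divisor from $N$ to $E$ and make $N$ ample. By continuity of $N^d$, it suffices to treat this case.

Choose $b>0$ such that $bN$ and $bE$ are integral and $bL\sim bN+bE$. Reduce modulo $p$, preserving $h^0(K_Y+L+dH)$. Write $q=jb+i$ with $0\le i<b$. As $q=p^e\to\infty$, Serre vanishing and Riemann--Roch give
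$$
h^0(K_Y+qL)\ge h^0(K_Y+iL+jbN)=\frac{N^d}{d!}\,q^d+O(q^{d-1}).
$$
Now apply the second inequality of Lemma \ref{l-frob}.
\end{proof}

\begin{prop}\label{p-upper}
Let $\cE$ be a vector bundle of rank $r$, let $D$ be a nef and big $\Q$-divisor, and let $\mu\ge0$. Assume that $c_1(\cG')\cdot D^{d-1}\le\mu\rk(\cG')$ for every subsheaf $\cG'$ of $\cG=\cE(dH)$. Then
$$
h^0(\cE)\le \frac{r\,\mu^d}{d!\,(D^d)^{d-1}}.
$$
\end{prop}

\begin{proof}
Embed $\cG$ in a direct sum of copies of an ample line bundle $\cO_Y(A)$. Then $\rk(\cG')A-c_1(\cG')$ is an effective class for every $\cG'\subseteq\cG$. So the hypothesis holds for $D+\epsilon A$, with $\mu$ replaced by
$$
\mu+A\cdot\big((D+\epsilon A)^{d-1}-D^{d-1}\big).
$$
Letting $\epsilon\to0$, we may assume that $D$ is ample.

The statement is unchanged if we replace $(D,\mu)$ by $(tD,t^{d-1}\mu)$. Take $t$ large and divisible. Flenner's theorem \cite[Theorem 7.1.1]{HL} says that the Harder--Narasimhan factors of $\cG$ stay semistable on a general complete intersection curve. We thus obtain a flag
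$$
Y=Y_0\supset Y_1\supset\dots\supset Y_{d-1}=C
$$
of smooth connected subvarieties, cut out by members of $|D|$, such that all subbundles of $\cG|_C$ have slope at most $\mu$.

Fix a rational $\mu'>\mu$. Let $\xi$ be the tautological class on the bundle of rank one quotients $\mathbb P(\cG^\vee|_C)$, and let $\Phi$ be a fibre. By Hartshorne's criterion \cite[Theorem 6.4.15]{Laz}, applied after a finite cover of $C$ to clear denominators, $\xi+\mu'\Phi$ is ample. Reduce all this modulo $p$.

A line subbundle $\Lambda$ of $F^{e*}\cG|_C$ gives a map $C\to\mathbb P(\cG^\vee|_C)$ lying over $F^e$. The pullback of $\xi+\mu'\Phi$ has degree $q\mu'-\deg\Lambda$, so $\deg\Lambda<q\mu'$. Consequently a nonzero section of $(F^{e*}\cG)(-jD)|_C$ vanishes at any given point to order less than $q\mu'-jD^d$. Therefore
$$
h^0\big(C,(F^{e*}\cG)(-jD)\big)\le r\max\{0,\;q\mu'-jD^d+1\}.
$$
For any vector bundle $\mathcal V$, filtering by the order of vanishing along $Y_{i+1}$ shows that $h^0(Y_i,\mathcal V)\le\sum_{j\ge0}h^0(Y_{i+1},\mathcal V(-jD))$. Going down the flag, we get
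\begin{align*}
h^0(F^{e*}\cG)&\le r\sum_{j_1,\dots,j_{d-1}\ge0}\max\Big\{0,\;q\mu'+1-D^d\sum_i j_i\Big\}\\
&=\frac{r\,(q\mu')^d}{d!\,(D^d)^{d-1}}+O(q^{d-1}).
\end{align*}
Apply the first inequality of Lemma \ref{l-frob} and let $q\to\infty$. This proves the bound with $\mu'$ in place of $\mu$, and $\mu'>\mu$ was arbitrary.
\end{proof}

We now resume the notation of Section 2. The next lemma is the qualitative form of Theorem \ref{t-lower}. It is a variant of the statements studied by Schnell \cite{Sch} and in \cite{O-cp}, and we include a proof of the form that we need.

\begin{lem}\label{l-qeff}
Let $A\ge0$ be a divisor on $X$ with $kJ-A$ pseudo-effective, and let $k'>k\ge 0$ be rational numbers. Then there are $\chi\in\C(Y)^*$ and an integer $j>0$ such that
$$
A\le k'\Sigma+\tfrac1j\divi\chi\qquad\text{on }X.
$$
\end{lem}

\begin{proof}
The divisor $L=\alpha^*(k\Sigma-A)$ is pseudo-effective. We write a superscript $h$ for the horizontal part of a divisor over $Y$. Lemma \ref{l-neg}, applied to $\beta$ and \eqref{e-sigma}, gives
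$$
kR\le N_\sigma(k\alpha^*\Sigma)\le\alpha^*A+N_\sigma(L).
$$
Hence $L^h=(kR-\alpha^*A)^h\le N_\sigma(L)^h$. So the pseudo-effective divisor $L-N_\sigma(L)^h$ has nonpositive horizontal part. Restriction to a very general fibre shows that this part is zero. Thus $L^h\ge0$, and $V=L-L^h$ is vertical and pseudo-effective.

Let $G$ be the largest $\Q$-divisor on $Y$ such that $V-g^*G$ is effective over the generic point of every prime divisor. Choose $E\ge0$, with image of codimension at least two in $Y$, such that $V'=V+E-g^*G$ is effective. By the choice of $G$, the divisor $V'$ is very exceptional over $Y$. Lemma \ref{l-neg} gives $V'\le N_\sigma(V+E)$. So $g^*G$ is pseudo-effective, and hence so is $G$.

Put $\epsilon=k'-k$. Since $D$ is big, $G+\epsilon D$ is $\Q$-linearly equivalent to an effective divisor; this is trivially true if $Y$ is a point. The same then holds for
$$
\alpha^*(k'\Sigma-A)+E=L^h+V'+\epsilon R+g^*(G+\epsilon D).
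$$
By (c), $E$ is exceptional over $X$. Pushing forward, we obtain the required inequality for some $\chi\in\C(X)^*$. Since $A\ge0$, property (a) shows that $\chi\in\C(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-upper}]
Put $V=H^0(\cF)$. We may assume that $V\ne0$ and, after passing to a subsheaf, that $V$ generates $\cF$. Let $r=\rk\cF$ and choose $e_1,\dots,e_r\in V$ forming a basis at the generic point. Let $A$ be the divisor of the section $e_1\wedge\dots\wedge e_r$ of $\det\cF$. Then $rkJ-A$ is pseudo-effective, so Lemma \ref{l-qeff} gives $A\le k'\Sigma+\frac1j\divi\chi$ for some $k'$, $j$ and $\chi\in\C(Y)^*$.

By Cramer's rule, each nonzero coordinate $\psi$ of an element of $V$ in this basis satisfies $\divi\psi+A\ge0$. Then $\psi^j\chi\in\C(Y)$ by (a). As $\C(Y)$ is algebraically closed in $\C(X)$, we get $\psi\in\C(Y)$. So the span of $V$ over $\C(Y)$ has dimension $r$. If $\kappa=0$, this says that $h^0(\cF)=r$, and we are done.

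Assume that $\kappa>0$. Taking $Y$ higher, we can extend this span to a rank $r$ quotient bundle $\cE$ of $V\otimes\cO_Y$. The map $V\to H^0(\cE)$ is injective. We claim that every subsheaf $\cE'\subseteq\cE$ satisfies
\begin{equation}\label{e-slope}
c_1(\cE')\cdot D^{\kappa-1}\le\rk(\cE')\,kv.
\end{equation}

Let $T^\circ\subseteq T$ be an open set, with complement of codimension at least two, over which $Y\to T$ is an isomorphism and $\cE'$ is locally free. The map $\phi^{-1}$ is an open immersion off a subset of codimension at least two in $X'$. Remove this subset from $f^{-1}T^\circ$ and call the result $U$; we also regard $U$ as an open subset of $X$. On $U$, the kernel of $V\otimes\cO_U\to f^*\cE$ maps to zero in $\cF$, since it does so generically and $\cF$ is torsion-free. We obtain an injection $f^*\cE'\to\cF|_U$, whose image extends to a subsheaf $\cG\subseteq\cF$ on $X$.

Take $b$ with $bD_T$ very ample. Cut $X'$ by $\kappa-1$ very general members of $f^*|bD_T|$ and $n-\kappa$ very general hyperplane sections. The result is a complete curve $\Gamma\subset U$. None of its components lies in a prescribed countable union of divisors, so the pseudo-effective class $\rk(\cG)kJ-c_1(\cG)$ has nonnegative degree on $\Gamma$. Now $J\sim_\Q f^*D_T$ on $U$, and $f_*\Gamma$ is a positive multiple of a complete intersection curve of class $(bD_T)^{\kappa-1}$. This proves \eqref{e-slope}.

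Since $H\le aD$, we have $H\cdot D^{\kappa-1}\le av$. By (b), Proposition \ref{p-upper} applies with $d=\kappa$ and $\mu=(k+\kappa a)v$. It gives
$$
h^0(\cF)\le h^0(\cE)\le \frac{r\,(k+\kappa a)^\kappa\,v^\kappa}{\kappa!\,v^{\kappa-1}},
$$
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-lower}]
Choose a rational $k'>k$ with $x=l-k'-1-\kappa a>0$, and take $\chi$ and $j$ as in Lemma \ref{l-qeff}. If $\kappa=0$, then $A\le l\Sigma$, and $s^{l/a}$ is the required section. So assume that $\kappa>0$. On $Y$ put
$$
D'=k'D+\tfrac1j\divi\chi,\qquad Q=\lceil lD-D'-B\rceil .
$$
We claim that $\psi s^{l/a}\in H^0(lJ-A)$ for every nonzero $\psi\in H^0(Y,Q)$. Let $S$ be a prime divisor on $X$. The number
$$
c_S=\ord_S\psi+l\Sigma_S-A_S
$$
is an integer, because $a$ divides $l$ and $A$ is integral. It is therefore enough to show that $c_S>-1$.

If $S$ dominates $Y$, then $\ord_S\psi=\ord_S\chi=0$, and $c_S\ge(l-k')\Sigma_S\ge0$. Otherwise $S$ maps onto a prime divisor $P$, by (c). From \eqref{e-sigma} and the choice of $\chi$ we have
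$$
\Sigma_S=m_SD_P+R_S,\qquad A_S\le m_SD'_P+k'R_S .
$$
Since $\psi\in H^0(Y,Q)$, we also have $\ord_P\psi+lD_P-D'_P>B_P-1=-t_P$. Using $l-k'\ge1$ and \eqref{e-lct}, we conclude that
$$
c_S\ge m_S(\ord_P\psi+lD_P-D'_P)+(l-k')R_S>-m_St_P+R_S\ge-1 .
$$
This proves the claim, and so $h^0(lJ-A)\ge h^0(Y,Q)$.

Consider the integral divisor $L=Q-K_Y-\kappa H$. Since $D'\sim_\Q k'D$ and $D=K_Y+B+M$,
$$
L\sim_\Q (M+xD)+\kappa(aD-H)+\big(Q-(lD-D'-B)\big).
$$
The last two terms are effective. By (d), the first is nef and $(M+xD)^\kappa\ge x^\kappa v$. Proposition \ref{p-lower} now gives $h^0(Y,Q)\ge x^\kappa v/\kappa!$. Finally let $k'\to k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Take $a$ as in Theorem \ref{t-eff} and put $m=6n(n+1)a$. Then $m\ge2+2\kappa a$. In particular $l>k+1+\kappa a$, and (2) follows from Theorem \ref{t-lower}. We also have $k+\kappa a\le l-1-\kappa a$. So Theorem \ref{t-upper}, together with Theorem \ref{t-lower} for the zero divisor and $k=0$, gives
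$$
h^0(\cF)\le\rk(\cF)\,\frac{v}{\kappa!}\,(l-1-\kappa a)^\kappa\le\rk(\cF)\,P_l .
$$
This is (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-forms}]
The second inequality follows from Lemma \ref{l-tensor} and Theorem \ref{t-main}. By the same lemma, $\Omega^i_X(\log\Delta)$ is dominated by $J$. Since $1+\kappa a\le m-1-\kappa a$, the preceding argument applies with $k=1$ and $l=m$, and gives the first inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-two}]
If $\kappa\ge0$, then $J$ is pseudo-effective and $P_m>0$ by Theorem \ref{t-eff}. This proves the first assertion. Assume now that $\kappa\ge 0$. We have $1+\kappa a\le m/(6n)$. For $l=m$ and $l=2m$, Theorem \ref{t-upper} applied to $\cO_X(lJ)$ and Theorem \ref{t-lower} give
$$
\Big(1-\frac{m}{6nl}\Big)^\kappa\le\frac{\kappa!\,P_l}{v\,l^\kappa}\le\Big(1+\frac{m}{6nl}\Big)^\kappa .
$$
For $l=m$ the two sides lie between $5/6$ and $e^{1/6}<6/5$. Moreover, $|\ln(1\pm t)|\le t/(1-t)$ for $0\le t<1$, so
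$$
\Big|\ln\frac{P_{2m}}{2^\kappa P_m}\Big|\le\frac{n}{6n-1}+\frac{n}{12n-1}\le\frac15+\frac1{11}<\frac{\ln2}{2}.
$$
Hence $\kappa$ is the integer nearest to $\log_2(P_{2m}/P_m)$.
\end{proof}

\end{document}
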